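\documentclass[twoside,notitlepage,11pt]{amsart}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newcommand{\Bee}{\mathcal B}
\newcommand{\Cee}{\mathcal C}
\newcommand{\En}{\mathcal N}
\newcommand{\You}{\mathcal U}
\newcommand{\Err}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\iseg}{\sqsubseteq}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\setof}[2]{\{#1\colon #2\}}
\newcommand{\power}[1]{\mathcal P(#1)}
\newcommand{\elsigO}{\ensuremath{\mathrm{L}\Sigma(\loe\omega)}}
\newcommand{\elsigfin}{\ensuremath{\mathrm{L}\Sigma(<\omega)}}
\newcommand{\kelsigO}{\ensuremath{\mathrm{KL}\Sigma(\loe\omega)}}
\newcommand{\kelsigfin}{\ensuremath{\mathrm{KL}\Sigma(<\omega)}}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
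\newtheorem{prop}[tw]{Proposition}
\newtheorem{claim}[tw]{Claim}
\theoremstyle{remark}
\newtheorem{uwgi}[tw]{Remark}
\newtheorem{question}[tw]{Question}

\begin{document}

\title[On two classes of Lindel\"of $\Sigma$-spaces]
{On Corson compacta and dense metrizable subspaces in two classes of
Lindel\"of $\Sigma$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubi\'s, Okunev and Szeptycki used forcing to show that a small Corson
compact space may fail to be in the class \elsigO, and that every space
in \kelsigfin\ has a dense metrizable subspace. We give short direct
proofs of both results. For the first, we observe that if
$f\colon\omega_1\to\Err$ takes uncountably many values, each of them
uncountably often, then the sets on which $f$ is strictly increasing
form a Corson compact space outside \elsigO. This space has weight
$\aleph_1$ in ZFC. The second result is proved for all Baire spaces in
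\elsigfin.
\end{abstract}

\maketitle

\section{Preliminaries}

By a space we mean a Tychonoff space, and all proofs are in ZFC. The
power set $\power\Gamma$ of a set $\Gamma$ is identified with the Cantor
cube $2^\Gamma$, so the sets $\setof{x}{\gamma\in x}$,
$\gamma\in\Gamma$, are clopen. A closed subspace of $\power\Gamma$ whose
members are countable sets is Corson compact.

The following classes were introduced by Kubi\'s, Okunev and Szeptycki
\cite{KOS}. A space $X$ is in \elsigO\ (respectively, in \elsigfin) if
it is the image of a second-countable space $M$ under an upper
semicontinuous multivalued mapping $p$ whose values are metrizable
compacta (respectively, finite sets). Requiring $M$ to be compact gives
the classes \kelsigO\ and \kelsigfin, which consist of compact spaces.

A family $\En$ is a {\em network with respect to} a cover $\Cee$ of $X$
if, whenever $C\in\Cee$ and $U\supseteq C$ is open, we have
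$C\subs N\subs U$ for some $N\in\En$. For $p$ and $M$ as above, the
images of the members of a countable base of $M$ form a network with
respect to $\setof{p(m)}{m\in M}$. Hence {\em a space in \elsigO\ (in
\elsigfin) has a cover by metrizable compacta (by finite sets) with a
countable network}. This is the only property of these classes needed
for our theorems, and it in fact characterizes them
\cite[Proposition~2.2]{KOS}. Since $X$ is regular and the members of the
cover are compact, the members of the network may be replaced by their
closures.

\section{A Corson compactum of weight $\aleph_1$ outside \elsigO}

Eberlein compacta of cardinality at most $2^\omega$ are in \elsigO, by a
theorem of Tkachuk \cite{Tkachuk}, who asked for a ZFC example showing
that this fails for Corson compacta. The answer given in
\cite[Proposition~3.1]{KOS} is a space $Y(A)$ of Todor\v cevi\'c. The
proof there forces with a Baire tree and applies a theorem on free
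sequences in the generic extension. Avil\'es and Krupski
\cite[Example~B]{AK} found another example, which is also Rosenthal
compact. Their proof uses no forcing; it builds simultaneously a
sequence of indices, of basic neighborhoods, of real bounds and of
families of admissible sets. Both spaces have weight $2^\omega$. The
abstract of \cite{KOS} states the result for weight $\aleph_1$, and the
example below has that weight whether or not CH holds.

Our space is a variant of the Corson compactum of Alster and Pol
\cite{AP}, which rests on Sierpi\'nski's idea \cite{Sierpinski} of
comparing a well-ordering with the order of the reals. The only change
is that every real is repeated uncountably many times. The idea of
placing an uncountable fiber over each real, and letting a point of the
space pick at most one element of each fiber, is already present in
\cite[Example~B]{AK}.

We begin by turning a network into a family of sets of coordinates.

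\begin{lm}\label{coordinates}
Assume that $K\subs\power\Gamma$ consists of countable sets and
$K\in\elsigO$. Then there are sets $S_n\subs\Gamma$, $n\in\omega$, such
that for every $x\in K$, the sets $S_n$ disjoint from $x$ cover all but
countably many points of\/ $\Gamma$.
\end{lm}

\begin{proof}
Let $\setof{N_n}{n\in\omega}$ be a network with respect to a cover
$\Cee$ of $K$ by metrizable compacta, and put
$S_n=\Gamma\setminus\bigcup N_n$. Let $x\in C\in\Cee$. The set
$\bigcup C$ is countable, because it equals $\bigcup D$ for a countable
dense $D\subs C$. If $\gamma\in\Gamma\setminus\bigcup C$, then
$C\subs N_n\subs\setof{y\in K}{\gamma\notin y}$ for some $n$. Thus
$\gamma\in S_n$, and $S_n\cap x=\emptyset$ because $x\in N_n$.
\end{proof}

Call $r$ a {\em left condensation point} of $B\subs\Err$ if
$B\cap(q,r)$ is uncountable for every $q<r$. It is a classical fact that
all but countably many points of $B$ are left condensation points of
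$B$. Indeed, each exceptional point belongs, for some rational $q$, to
$$E_q=\setof{r\in B}{r>q\text{ and }B\cap(q,r)\text{ is countable}}.$$
The set $E_q$ has a countable cofinal subset, and each of its elements
has only countably many predecessors in $E_q$. So $E_q$ is countable.

Split $\omega_1$ into $\aleph_1$ uncountable pieces and assign distinct
reals to the pieces. This gives a function $f\colon\omega_1\to\Err$ with
uncountable range which takes each of its values uncountably many times.

\begin{tw}\label{main}
The space
$$K=\setof{x\subs\omega_1}{f\text{ is strictly increasing on }x}$$
is a Corson compactum of weight $\aleph_1$ and cardinality at most
$2^\omega$, and $K\notin\elsigO$.
\end{tw}

\begin{proof}
A set belongs to $K$ if and only if its two-element subsets do, so $K$
is closed in $\power{\omega_1}$. Every $x\in K$ is countable, since $f$
maps it one-to-one onto a well-ordered set of reals. Hence $K$ is Corson
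compact and $|K|\loe2^\omega$. The singletons form a discrete subspace
of $K$, so the weight of $K$ is exactly $\aleph_1$.

Suppose $K\in\elsigO$, and take the sets $S_n\subs\omega_1$ given by
Lemma~\ref{coordinates}. Since the range of $f$ is uncountable, it has
an element $r$ which is a left condensation point of $f[S_n]$ for every
$n$ in
$$I=\setof{n\in\omega}{r\in f[S_n]}.$$
Going through $I$ in increasing order, choose $\al_n\in S_n$ so that the
ordinals $\al_n$ strictly increase, and the reals $f(\al_n)$ strictly
increase and stay below $r$. This is possible: if $q<r$ bounds the
finitely many reals chosen before step $n$, then uncountably many
$\al\in S_n$ satisfy $q<f(\al)<r$, and one of them exceeds the ordinals
chosen before.

Now $x=\setof{\al_n}{n\in I}$ belongs to $K$ and meets every $S_n$ that
meets $f^{-1}(r)$. So the sets $S_n$ disjoint from $x$ cover no point of
the uncountable set $f^{-1}(r)$, a contradiction.
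\end{proof}

\begin{uwgi}
The repetitions cannot be dispensed with. If $f$ is one-to-one, as in
\cite{AP}, then $K\in\elsigO$. To see this, consider the closed sets
$\setof{y\in K}{f[y]\cap J=\emptyset}$, where $J$ is an open rational
interval. By compactness, their finite intersections form a network with
respect to the cover by the sets $\setof{y\in K}{f[y]\subs\cl f[x]}$,
$x\in K$. These are metrizable compacta, because a well-ordered set of
reals has countable closure.
\end{uwgi}

\section{The spaces $Y(A)$}

Theorem~\ref{main} settles Tkachuk's question by itself. For
completeness, we show that Lemma~\ref{coordinates} also removes forcing
and free sequences from the treatment of the particular spaces used in
\cite{KOS}.

Let $A\subs\omega_1$ be stationary and co-stationary. Following Todor\v
cevi\'c \cite{Todorcevic1981}, order the family $T(A)$ of those closed
subsets of $\omega_1$ that lie in $A$ by end-extension $\iseg$, and let
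$Y(A)\subs\power{T(A)}$ be the closed subspace formed by the downward
closed chains. Since $A$ contains no club, all members of $T(A)$ and all
chains in $T(A)$ are countable. Thus $Y(A)$ is Corson compact. The
construction of $t$ in the next proof is the standard argument for the
Baire property of $T(A)$; see \cite{BHK,Todorcevic1981}.

\begin{prop}[{\cite[Proposition~3.1]{KOS}}]
$Y(A)\notin\elsigO$ whenever $A$ is stationary and co-stationary.
\end{prop}

\begin{proof}
Otherwise, take the sets $S_n\subs T(A)$ given by
Lemma~\ref{coordinates}. For a large regular $\theta$, choose a
countable $M\prec H(\theta)$ which contains $A$ and
$\langle S_n\colon n\in\omega\rangle$ and satisfies
$\delta=M\cap\omega_1\in A$. Enumerate $\delta$ as
$\setof{\delta_n}{n\in\omega}$.

We define $t_n\iseg s_n\iseg t_{n+1}$ in $T(A)\cap M$, starting with
$t_0=\emptyset$. If $t_n$ has an extension in $S_n$, let $s_n$ be such
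an extension lying in $M$; if not, let $s_n=t_n$. Put
$t_{n+1}=s_n\cup\{\al_n\}$, where $\al_n\in A\cap M$ is above $\delta_n$
and $\sup s_n$. The union of the sets $t_n$ is closed and unbounded in
$\delta$, so $t=\{\delta\}\cup\bigcup_n t_n$ belongs to $T(A)$.

Let $x=\setof{s\in T(A)}{s\iseg t}\in Y(A)$. If $S_n\cap x=\emptyset$,
then $s_n\notin S_n$, so $S_n$ contains no extension of $t_n$. Hence the
sets $S_n$ disjoint from $x$ cover none of the uncountably many nodes
$t\cup\{\al\}$ with $\al\in A$, $\al>\delta$. This is a contradiction.
\end{proof}

\section{Dense metrizable subspaces of Baire spaces}

Whether compact spaces in \elsigO\ have dense metrizable subspaces was
asked by Tka\v cenko \cite{Tkacenko}, who proved that the linearly
ordered ones do. A positive answer for \kelsigfin\ is given in
\cite[Corollary~5.7]{KOS}. That proof codes multivalued mappings by maps
of lattices and shows that \kelsigfin\ is absolute. It then applies a
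forcing criterion of Todor\v cevi\'c \cite{Todorcevic1999} for the
existence of a $\sigma$-disjoint $\pi$-base, and a theorem of White
\cite{White}.

We bypass absoluteness and read off countable $\pi$-bases from the
network. Working at points that avoid the boundaries of the members of
the network is a known device; compare \cite[Lemma~5.3]{KOS} and
\cite[Section~3]{AK}. The last paragraph of the proof is an easy case of
White's theorem. What replaces forcing is the choice of a least integer
in Claim~\ref{pibase}.

\begin{tw}\label{dense}
Every Baire space $X\in\elsigfin$ has a dense subspace which is a
topological sum of countable metrizable spaces.
\end{tw}

\begin{proof}
Fix finite sets $C_x\ni x$, $x\in X$, and a countable network $\En$ with
respect to $\setof{C_x}{x\in X}$ whose members are closed. The set
$$G=X\setminus\bigcup_{N\in\En}(N\setminus\Int N)$$
is comeager, hence dense. For an open set $U$, let $\Bee(U)$ be the
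countable family of all nonempty sets $U\cap\Int N$ with $N\in\En$. We
have:
\begin{itemize}
\item[$(*)$] if $U,V$ are open, $x\in G\cap U$ and
$C_x\cap\cl U\subs V$, then $x\in B\subs V$ for some $B\in\Bee(U)$.
\end{itemize}
Indeed, take $N\in\En$ with $C_x\subs N\subs V\cup(X\setminus\cl U)$.
Then $x\in\Int N$ because $x\in G$, so $B=U\cap\Int N$ works.

Every $x\in G$ has an open neighborhood $U$ with $C_x\cap\cl U=\{x\}$.
So $(*)$ shows that $X$ is first-countable at each point of $G$.

\begin{claim}\label{pibase}
Every nonempty open set $W$ contains a nonempty open set $U$ such that
$\Bee(U)$ is a $\pi$-base of $U$.
\end{claim}

\begin{proof}
Say that a nonempty open set $U$ is {\em $n$-good} if
$$D(U,n)=\setof{x\in G\cap U}{|C_x\cap\cl U|\loe n}$$
is dense in $U$. Since $G\cap W$ is nonmeager, one of the sets
$\setof{x\in G\cap W}{|C_x|\loe n}$ is somewhere dense, so $W$ contains
an $n$-good set for some $n$. Take the least such $n$ and an $n$-good
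set $U\subs W$. Note that $n\goe1$, since $x\in C_x$.

Given a nonempty open $V\subs U$, choose a nonempty open $V'$ with
$\cl V'\subs V$. The set $D(U,n)\cap V'$ is dense in $V'$, but $V'$ is
not $(n-1)$-good. So some $x\in D(U,n)\cap V'$ satisfies
$|C_x\cap\cl V'|\goe n$. As $|C_x\cap\cl U|\loe n$, we get
$C_x\cap\cl U=C_x\cap\cl V'\subs V$. By $(*)$, $V$ contains a member of
$\Bee(U)$.
\end{proof}

Let $\You$ be a maximal disjoint family of sets $U$ as in the claim. Its
union is dense in $X$. For $U\in\You$, pick a point of $G$ in each
member of $\Bee(U)$, obtaining a countable dense subset $D_U$ of $U$.
The space $D_U$ is countable and first-countable, hence
second-countable, and so metrizable by Urysohn's theorem. Finally,
$\bigcup_{U\in\You}D_U$ is dense in $X$ and is the topological sum of
the spaces $D_U$.
\end{proof}

Compact spaces are Baire and sums of metrizable spaces are metrizable,
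so we obtain the following extension of \cite[Corollary~5.7]{KOS}.

\begin{wn}
All compact spaces in \elsigfin, and in particular all spaces in
\kelsigfin, have dense metrizable subspaces.
\end{wn}

\section{Open questions}

Theorem~\ref{dense} cannot be extended to \elsigO\ in ZFC: as noted in
\cite[Section~5]{KOS}, the failure of $\mathrm{MA}_{\omega_1}$ yields a
counterexample in \kelsigO. Our argument does not decide the following.

\begin{question}[{\cite[Question~7.1]{KOS}}]
Is it consistent that all spaces in \kelsigO\ have dense metrizable
subspaces?
\end{question}

The space of Theorem~\ref{main} is not first-countable at the point
$\emptyset$, and we do not know whether this can be avoided.

\begin{question}
Can one construct in ZFC a first-countable Corson compactum of weight
$\aleph_1$ outside \elsigO?
\end{question}

\begin{thebibliography}{99}

\bibitem{AP} K. Alster and R. Pol, {\em On function spaces of compact
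subspaces of $\Sigma$-products of the real line}, Fund. Math. {\bf 107}
(1980), 135--143.

\bibitem{AK} A. Avil\'es and M. Krupski, {\em Some examples concerning
$L\Sigma(\leq\omega)$ and metrizably fibered compacta},
arXiv:2307.05271.

\bibitem{BHK} J. E. Baumgartner, L. A. Harrington and E. M. Kleinberg,
{\em Adding a closed unbounded set}, J. Symbolic Logic {\bf 41} (1976),
481--482.

\bibitem{KOS} W. Kubi\'s, O. Okunev and P. J. Szeptycki, {\em On some
classes of Lindel\"of $\Sigma$-spaces}, Topology Appl. {\bf 153} (2006),
2574--2590; arXiv:math/0511606.

\bibitem{Sierpinski} W. Sierpi\'nski, {\em Sur un probl\`eme de la
th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa (2) {\bf 2}
(1933), 285--287.

\bibitem{Tkacenko} M. G. Tka\v cenko, {\em $\mathcal P$-approximable
compact spaces}, Comment. Math. Univ. Carolin. {\bf 32} (1991),
583--595.

\bibitem{Tkachuk} V. V. Tkachuk, {\em A glance at compact spaces which
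map ``nicely'' onto the metrizable ones}, Topology Proc. {\bf 19}
(1994), 321--334.

\bibitem{Todorcevic1981} S. Todor\v cevi\'c, {\em Stationary sets, trees
and continuums}, Publ. Inst. Math. (Beograd) (N.S.) {\bf 29(43)} (1981),
249--262.

\bibitem{Todorcevic1999} S. Todor\v cevi\'c, {\em Compact subsets of the
first Baire class}, J. Amer. Math. Soc. {\bf 12} (1999), 1179--1212.

\bibitem{White} H. E. White, Jr., {\em First countable spaces that have
special pseudo-bases}, Canad. Math. Bull. {\bf 21} (1978), 103--112.

\end{thebibliography}

\end{document}
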